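\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\hf}{\mathcal{H}^f}
\newcommand{\cont}{\mathcal{H}^f_\infty}
\newcommand{\pf}{\mathcal{P}^f}
\newcommand{\zero}{\mathbf{0}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Hausdorff gauges and Jarn\'ik's theorem for \\ Kleinian limit sets with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a geometrically finite Kleinian group has a cusp whose rank exceeds the Poincar\'e exponent $\delta$, then its limit set has Hausdorff dimension $\delta$ but zero $\delta$-dimensional Hausdorff measure. We determine the Hausdorff measure of such a limit set for every gauge function, by an integral test. This answers a question of Simmons. Together with a parallel test for packing measure, it also removes all regularity assumptions from the answer to Sullivan's question on exact gauges. The main step is a formula, valid up to constants depending only on the group, for the Hausdorff content of any ball in the limit set with respect to any gauge. We derive it from the local horoball counting of Fraser and Stuart.

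As an application we prove Jarn\'ik's theorem for all geometrically finite groups with cusps and all gauges. In particular, the sets of well approximable limit points studied by Hill and Velani have infinite Hausdorff measure in their own dimension. For groups of the second kind this was left open by Beresnevich, Dickinson and Velani.
\end{abstract}

\section{Introduction}

\subsection{Limit sets, cusps and horoballs}

Fix a non-elementary geometrically finite Kleinian group $\Gamma$ which contains a parabolic element and acts on the unit ball $\mathbb{D}^{d+1}\subseteq\mathbb{R}^{d+1}$ with its metric of curvature $-1$. Its limit set $L\subseteq\mathbb{S}^d$ has Hausdorff dimension equal to the Poincar\'e exponent $\delta$, and is the support of the Patterson--Sullivan measure $\mu$, a non-atomic doubling probability measure.

The set $P\subseteq L$ of parabolic fixed points consists of finitely many orbits. Each $p\in P$ has a rank $k(p)\in\{1,\dots,d\}$. The least and greatest ranks are denoted by $\kmin$ and $\kmax$, and one always has $\delta>\kmax/2$. We fix a standard system of open horoballs $H_p$ based at the points $p\in P$. Thus the $H_p$ are disjoint, omit the origin $\zero$, and are permuted by $\Gamma$. Let $h_p\leq1$ be the Euclidean diameter of $H_p$. Geometric finiteness implies that $\Gamma$ acts cocompactly on the part of the convex hull of $L$ lying outside the horoballs, and this stays true if they are all shrunk by a fixed hyperbolic amount. These facts can be found in \cite{bowditch,SV}.

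\subsection{Notation}

The relation $A\lesssim B$ means that $A\leq CB$ for a constant $C$ determined by $\Gamma$ and the horoballs, and $A\approx B$ means $A\lesssim B\lesssim A$. Further dependence is shown by a subscript or stated in words. Balls $B(z,r)$ are closed and Euclidean, $|E|$ is the diameter of $E$, and $N_r(E)$ is the least number of balls of radius $r$ covering $E$. A \emph{dyadic} number is an integer power of $2$. On non-measurable sets $\mu$ denotes outer measure.

A \emph{gauge} is a non-decreasing function $f:(0,\infty)\to(0,\infty)$ which tends to $0$ at $0$, and we put $f(0)=0$. No other regularity is assumed. The \emph{Hausdorff content} $\cont(E)$ is the infimum of $\sum_i f(|U_i|)$ over countable covers $\{U_i\}$ of $E$. Requiring $|U_i|\leq t$ and letting $t\to0$ gives the Hausdorff measure $\hf(E)$, which has the same null sets. The packing premeasure $\pf_0(E)$ is the limit as $t\to0$ of the supremum of $\sum_i f(|B_i|)$ over disjoint balls of radius at most $t$ centred in $E$. The packing measure $\pf(E)$ is the infimum of $\sum_i\pf_0(E_i)$ over countable covers of $E$. The covering theorems we use are in \cite[Chapter 2]{mattila}.

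\subsection{The global measure formula and local horoball counts}

For $z\in L$, $r\in(0,1]$ and $p\in P$ put
\[
D_p(z,r)=\frac{h_p\,r}{\max\{r,|z-p|\}^2},\qquad D(z,r)=\max\Big\{1,\ \max_{p\in P}D_p(z,r)\Big\}.
\]
If $D(z,r)>1$, let $k(z,r)$ be the rank of a point $p$ attaining the maximum, and otherwise let $k(z,r)=0$. These quantities record depth in a cusp. Indeed, the signed hyperbolic distance from $w\in\mathbb{D}^{d+1}$ to $\partial H_p$, taken positive inside $H_p$, is
\[
\log\frac{h_p(1-|w|^2)}{(2-h_p)|w-p|^2}.
\]
At the point $z_r=\frac{1-r}{1+r}z$, which is at distance $\log(1/r)$ from $\zero$, this equals $\log D_p(z,r)+O(1)$. The global measure formula of Stratmann and Velani \cite[Theorem 2]{SV} can therefore be written as
\begin{equation}\label{gmf}
\mu(B(z,r))\approx r^\delta D(z,r)^{k(z,r)-\delta}.
\end{equation}

Fraser and Stuart \cite[Theorems 2.1 and 2.2]{FS} showed that $\mu$ also governs the number of horoballs based in a small ball. About $s^{-\delta}\mu(B(z,R))$ horoballs of size comparable to $s$ are based in $B(z,R)$ once $s$ is below a small multiple of $R^2$. The upper bound holds in a longer range:
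\begin{equation}\label{count}
\#\{p\in P\cap B(z,R)\mid s\leq h_p<2s\}\lesssim s^{-\delta}\mu(B(z,R))\qquad(z\in L,\ s\lesssim R).
\end{equation}
Their method is to separate the boundedly many horoballs which are larger than the ball from the many smaller ones, and to compare the latter with $\mu$. We use this idea to study two problems about Hausdorff measure.

\subsection{The gauge problem}

The measure $\mu$ is a multiple of $\delta$-dimensional Hausdorff measure on $L$ exactly when $\delta\geq\kmax$, and of $\delta$-dimensional packing measure exactly when $\delta\leq\kmin$, see \cite{sullivanentropy,SV}. Sullivan \cite{sullivanbull} asked whether some other gauge recovers $\mu$ when both conditions fail, and sketched a negative answer in \cite{sullivandisjoint}. The question continued to be regarded as open, and Stratmann conjectured a positive answer; the history is told in \cite{simmons}. Tukia \cite{tukia} proved that $\hf(L)=\infty$ for $f(r)=r^\delta(\log(1/r))^a$ with $a$ large enough.

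The strongest result we know of is due to Simmons \cite{simmons}. He considers gauges $f(r)=r^\delta\exp\Psi(\log(1/r))$ for which $\Psi$ is eventually monotonic and differentiable and $\Psi'$ has a limit. For these he gives series tests which decide whether the least Hausdorff, or packing, measure of a set of full $\mu$-measure is $0$ or $\infty$. This answers Sullivan's question within that class. It does not determine $\hf(L)$, because a $\mu$-null part of $L$ might carry infinite Hausdorff measure while a set of full $\mu$-measure carries none. Simmons asks, after \cite[Corollary 1.5]{simmons}, whether this can happen. We show that it cannot, for any gauge. In a different direction, the criterion for a power gauge has recently been extended to higher rank by Kim and Oh \cite{KO}.

\subsection{The Jarn\'ik problem}

Let $p\in P$ and let $\psi:(0,1]\to(0,1]$ be non-decreasing with $\psi(t)\leq t$. We call $\psi$ an \emph{approximating function} and set
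\[
W_p(\psi)=\{z\in L\mid |z-q|\leq\psi(h_q)\text{ for infinitely many }q\in\Gamma p\}.
\]
The value of $\mu(W_p(\psi))$ is given by a Khintchine-type theorem \cite{sullivandisjoint,SV,BDV}. For $\psi(t)=t^\tau$ with $\tau>1$, Hill and Velani \cite{HV} showed that the Hausdorff dimension is
\begin{equation}\label{hv}
\min\left\{\frac{\delta}{\tau},\ \frac{\delta+k(p)(\tau-1)}{2\tau-1}\right\},
\end{equation}
following partial results of Stratmann \cite{stratmann}. Fishman, Simmons and Urba\'nski \cite{FSU} generalised this formula widely, and explained it through the decay exponent of the Hausdorff content of small neighbourhoods of $p$.

A Jarn\'ik theorem asks for more, namely the value of $\hf(W_p(\psi))$. Beresnevich, Dickinson and Velani \cite{BDV} proved one for groups of the first kind, see also \cite{BVlog}. Their framework, like the mass transference principle \cite{BVmtp}, requires $\mu(B(z,r))\approx r^\delta$, which by \eqref{gmf} fails unless every cusp has rank $\delta$. They point out that for groups of the second kind even the Hausdorff measure in the dimension \eqref{hv} is unknown. (Several of these papers measure the size of $q=g(p)$ by $|g'(\zero)|$. Its largest value over such $g$ is comparable to $h_q$, and constant factors do not affect our criteria.)

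\section{Results and applications}

We first state the content formula and the two integral tests. The applications which follow concern exact gauges, Diophantine approximation and the logarithm law.

\subsection{Main results: a global content formula and two integral tests}

When $\delta<\kmax$ put $\beta=(2\delta-\kmax)/(\kmax-\delta)>0$. For a gauge $f$ and $r\in(0,1]$ define
\[
M(r)=\begin{cases}
\displaystyle\left(\int_0^r\Big(\frac{t^\delta}{f(t)}\Big)^{\beta}\,\frac{dt}{t}\right)^{-1/\beta}&\text{if }\delta<\kmax,\\[3ex]
\displaystyle\inf_{0<t\leq r}\frac{f(t)}{t^\delta}&\text{if }\delta\geq\kmax,
\end{cases}
\]
with $M(r)=0$ if the integral diverges. The function $M$ is non-increasing, and is either identically zero or everywhere positive. We write $M(0)\in[0,\infty]$ for its limit at $0$. For $R\in(0,1]$, $D\geq1$ and $0\leq k\leq d$ let
\[
\Phi_k(R,D)=\min\left\{\inf_{R/D\leq r\leq R}\Big(\frac Rr\Big)^kf(r),\ \ R^\delta D^{k-\delta}M(R/D)\right\}.
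\]

\begin{thm}\label{content}
For every gauge $f$, every $z\in L$ and every $R\in(0,1]$,
\[
\cont(L\cap B(z,R))\approx\Phi_{k(z,R)}\big(R,D(z,R)\big).
\]
The implicit constants do not depend on $f$.
\end{thm}

The proof occupies Sections \ref{seclower} and \ref{secupper}. The two entries of the minimum correspond to two ways of covering. Between the scales $R$ and $R/D\geq R^2$ the ball looks $k$-dimensional, and one can cover it by sets of a single size. Below $R/D$ one can cover it at a cost of $M(R/D)$ per unit of $\mu$-measure. When $\delta<\kmax$ this cost can be much smaller than that of any single scale. It is achieved by using balls around parabolic points of maximal rank at many scales together.

\begin{thm}\label{hausdorff}
Suppose that $\delta<\kmax$ and let $f$ be any gauge. If
\[
\int_0^1\Big(\frac{t^\delta}{f(t)}\Big)^{\frac{2\delta-\kmax}{\kmax-\delta}}\,\frac{dt}{t}
\]
diverges, then $\hf(L)=0$. If it converges, then $\hf(E)=\infty$ for every $E\subseteq L$ with $\mu(E)>0$.
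\end{thm}

This is proved in Section \ref{sechausdorff}. For the regular gauges described above, the convergence half is essentially in \cite{simmons}. The divergence half is the answer to Simmons's question, and the point is that there is no exceptional set. For example, $f(r)=r^\delta(\log(1/r))^a$ gives $\hf(L)=0$ if $a\leq1/\beta$ and $\hf(L)=\infty$ otherwise, which identifies the sharp exponent in Tukia's theorem. The packing analogue is easier and is proved in Section \ref{secpacking}.

\begin{thm}\label{packing}
Suppose that $\delta>\kmin$ and let $f$ be any gauge. If
\[
\int_0^1\Big(\frac{f(t)}{t^\delta}\Big)^{\frac{2\delta-\kmin}{\delta-\kmin}}\,\frac{dt}{t}
\]
converges, then $\pf(L)=0$. If it diverges, then $\pf(E)=\infty$ for every $E\subseteq L$ with $\mu(E)>0$.
\end{thm}

\subsection{Application: exact gauges}

We can now answer Sullivan's question with no hypothesis on the gauge.

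\begin{cor}
There is a gauge for which $\hf$ is non-zero and $\sigma$-finite on $L$ if and only if $\delta\geq\kmax$. There is a gauge for which $\pf$ is non-zero and $\sigma$-finite on $L$ if and only if $\delta\leq\kmin$. In particular, if $\kmin<\delta<\kmax$, then $\mu$ is not a multiple of any Hausdorff or packing measure on $L$.
\end{cor}

\begin{proof}
In the stated ranges the gauge $r^\delta$ works, as recalled in the introduction. Outside them, Theorems \ref{hausdorff} and \ref{packing} show that either $L$ has measure zero or every subset of finite measure is $\mu$-null. In the second case countably many such subsets cannot cover $L$.
\end{proof}

\subsection{Application: Jarn\'ik's theorem for groups with cusps}

Given $p\in P$ of rank $k$, an approximating function $\psi$ and a gauge $f$, write $\psi_n=\psi(2^{-n})$, $\theta_n=2^n\psi_n\leq1$ and
\[
c_n=2^{\delta n}\Phi_k(\psi_n,1/\theta_n)=\min\left\{2^{\delta n}\inf_{\theta_n\psi_n\leq r\leq\psi_n}\Big(\frac{\psi_n}{r}\Big)^kf(r),\ \ \theta_n^{2\delta-k}M(\theta_n\psi_n)\right\}.
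\]

\begin{thm}\label{jarnik}
For every open set $U\subseteq\mathbb{R}^{d+1}$,
\[
\hf(W_p(\psi)\cap U)=\begin{cases}0&\text{if }\sum_nc_n<\infty,\\ \hf(L\cap U)&\text{if }\sum_nc_n=\infty.\end{cases}
\]
The second conclusion also holds for the intersection of countably many sets $W_p(\psi)$, with $p$ and $\psi$ varying, provided that each of the corresponding series diverges.
\end{thm}

The proof is in Section \ref{secjarnik}. For power gauges the criterion simplifies, and it solves the problem raised in \cite{BDV}.

\begin{cor}
Let $0<\alpha<\delta$. Then $\mathcal{H}^\alpha(W_p(\psi))$ is $0$ or $\infty$ according as
\[
\sum_n2^{(\delta-\alpha)n}\,\theta_n^{\max\{\alpha,\,2\alpha-k(p)\}}
\]
converges or diverges. In particular, if $\psi(t)=t^\tau$ with $\tau>1$ and $\alpha$ is the dimension \eqref{hv}, then $\mathcal{H}^\alpha(W_p(\psi))=\infty$.
\end{cor}

\begin{proof}
For $f(r)=r^\alpha$ we have $M(r)\approx_\alpha r^{\alpha-\delta}$, and the infimum in $c_n$ is attained at an endpoint. Hence $c_n$ is comparable to the displayed term. In the special case every term equals $1$.
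\end{proof}

\subsection{Application: exceptions to the logarithm law}

Let $\psi(t)=t(\log(e/t))^{-b}$ with $b>0$. Up to a bounded error in the depth, $W_p(\psi)$ consists of the endpoints of rays which reach depth $b\log T$ in the cusp of $p$ at arbitrarily large times $T$. By the logarithm law \cite{sullivandisjoint,SV} it is $\mu$-null when $b(2\delta-k(p))>1$. We can measure these exceptional sets precisely. Put
\[
a_0=\max\left\{0,\ \frac{\kmax-\delta}{2\delta-\kmax}\right\}.
\]

\begin{cor}
Let $\psi$ be as above, let $a>a_0$, and let $f(r)=r^\delta(\log(1/r))^a$ for small $r$. Then $\hf(W_p(\psi))=\infty$ if
\[
a+1\geq\max\{b\delta,\ b(2\delta-k(p))+a_0\},
\]
and $\hf(W_p(\psi))=0$ otherwise.
\end{cor}

\begin{proof}
With constants depending on $a$ and $b$, we have $\theta_n\approx n^{-b}$ and $M(r)\approx(\log(1/r))^{a-a_0}$ for small $r$. The two entries in $c_n$ are then comparable to $n^{a-b\max\{\delta,2\delta-k(p)\}}$ and $n^{a-a_0-b(2\delta-k(p))}$. Also $\hf(L)=\infty$, by Theorem \ref{hausdorff} if $\delta<\kmax$ and because $\mathcal{H}^\delta(L)>0$ otherwise. Now apply Theorem \ref{jarnik}.
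\end{proof}

When $k(p)<\delta<\kmax$ the threshold depends on $\kmax$. So the size of the set of rays making deep excursions into one cusp is affected by the rank of a different cusp. This is not visible in the $\mu$-measure or the dimension of $W_p(\psi)$.

\section{Remaining proofs}

\subsection{Consequences of local horoball counting}\label{seccount}

We begin with some elementary estimates. The centre of $H_p$ is $(1-h_p/2)p$, so disjointness of the horoballs gives
\begin{equation}\label{sep}
|p-q|^2\geq h_ph_q\qquad(p\neq q).
\end{equation}
If $p\neq q$ are labelled so that $|z-p|\geq|z-q|$, then $|p-q|\leq2|z-p|$ and hence
\begin{equation}\label{product}
D_p(z,r)D_q(z,r)\leq\frac{4r^2}{\max\{r,|z-q|\}^2}\leq4.
\end{equation}
Thus if $D_p(z,r)>2$, then $p$ is the unique point attaining $D(z,r)$, while if $D_p(z,r)\approx1$, then $D(z,r)\approx1$. By \eqref{gmf},
\begin{equation}\label{gmfp}
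D_p(z,r)\gtrsim1\quad\Longrightarrow\quad D(z,r)\approx D_p(z,r)\ \text{ and }\ \mu(B(z,r))\approx r^\delta D_p(z,r)^{k(p)-\delta}.
\end{equation}
We need two special cases. The first is
\begin{equation}\label{cusp}
\mu(B(p,u))\approx u^\delta(h_p/u)^{k(p)-\delta}=h_p^\delta(u/h_p)^{2\delta-k(p)}\qquad(0<u\lesssim h_p).
\end{equation}
For the second, suppose that $D=D(z,R)=D_p(z,R)$ and that $y\in L\cap B(z,R)$ satisfies $|y-p|\gtrsim R$. Then $|y-p|\approx\max\{R,|z-p|\}$, so $D_p(y,r)\approx Dr/R$ for $r\leq R$. Therefore
\begin{equation}\label{flat}
D(y,R/D)\approx1\qquad\text{and}\qquad\mu(B(y,r))\approx(r/R)^{k(p)}\mu(B(z,R))\quad(R/D\leq r\leq R).
\end{equation}
Finally, halving $r$ changes $D_p(z,r)$ by a factor of at most $2$, and moving $z$ by at most $2r$ changes it by a factor of at most $9$.

In the next three lemmas $z\in L$, $R\in(0,1]$ and $D(z,R)\leq K$, so that $\mu(B(z,R))\approx_KR^\delta$. Since $D(z,1)=1$ and $L$ is covered by boundedly many unit balls, each of them also applies with $L$ in place of $B(z,R)$ and $R=1$.

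\begin{lem}\label{tail}
Let $\Omega_k(r,\lambda)$ be the set of $y\in L$ such that $D_p(y,r)\geq\lambda$ for some $p$ of rank $k$. For $r\leq R$ and $\lambda\geq1$,
\[
\mu(B(z,R)\cap\Omega_k(r,\lambda))\lesssim_K\lambda^{-(2\delta-k)}R^\delta.
\]
\end{lem}

\begin{proof}
We may assume that $\lambda>4K$. Let $y\in L\cap B(z,R)$ and $D_p(y,r)\geq\lambda$. If $|z-p|>2R$, then $|y-p|\geq|z-p|/2$ and $D_p(y,r)\leq4D_p(z,R)\leq4K$, which is impossible. So $p\in B(z,2R)$, and then $D_p(z,R)\leq K$ gives $h_p\leq4KR$. Moreover $h_p\geq\lambda r$ and $y\in B(p,\sqrt{h_pr/\lambda})$. By \eqref{cusp} this ball has measure $\approx h_p^\delta(r/(\lambda h_p))^{\delta-k/2}$. By \eqref{count}, the points $p$ with $2^j\lambda r\leq h_p<2^{j+1}\lambda r$ contribute $\lesssim_KR^\delta(2^j\lambda^2)^{-(\delta-k/2)}$ in total. Now sum over $j\geq0$.
\end{proof}

For a given $p\in P$ define
\[
P(s,C)=\{q\in\Gamma p\mid s\leq h_q\leq Cs\},\qquad Z(s,C)=\bigcup_{q\in P(s,C)}B(q,Cs),\qquad\Delta(s,\rho)=\bigcup_{\substack{q\in\Gamma p\\h_q\geq s}}B(q,\rho).
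\]
The next lemma is a version, for a single orbit, of the lower count in \cite{FS} and of local ubiquity in \cite{BDV}.

\begin{lem}\label{ubiquity}
For every $\epsilon>0$ there is $C=C(K,\epsilon)\geq1$ such that $\mu(B(z,R)\setminus Z(s,C))\leq\epsilon R^\delta$ for all $s\leq R/C$ and all $p\in P$.
\end{lem}

\begin{proof}
There are finitely many orbits, so we may fix $p$. Fix also $p'\in\Gamma p\setminus\{p\}$. By Lemma \ref{tail} there is $\lambda=\lambda(K,\epsilon)$ such that, for each $t\leq R$, all $y\in L\cap B(z,R)$ outside a set of measure at most $\epsilon R^\delta$ satisfy $D(y,t)\leq\lambda$.

For such $y$, the point $y_t$ lies at bounded distance from the convex hull of $L$ and at depth at most $\log\lambda+O(1)$ in any horoball. By cocompactness it is within distance $\lesssim_\lambda1$ of some $g(\zero)$ with $g\in\Gamma$, and hence of both $\partial H_{g(p)}$ and $\partial H_{g(p')}$. So $D_{g(p)}(y,t)\approx_\lambda D_{g(p')}(y,t)\approx_\lambda1$. By \eqref{product} one of these two parabolic points, say $q$, has $|y-q|\lesssim_\lambda t$, and then $h_q\approx_\lambda t$. Thus $t/\kappa\leq h_q\leq\kappa t$ and $|y-q|\leq\kappa t$ for some $\kappa=\kappa(\lambda)\geq1$. Take $t=\kappa s$ and $C=\kappa^2$.
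\end{proof}

We now count horoballs near an arbitrary set of definite measure. This gives a uniform local form of Sullivan's Borel--Cantelli argument for disjoint spheres \cite{sullivandisjoint}, in which the targets need not shrink monotonically.

\begin{lem}\label{targets}
For every $\epsilon>0$ there is $S=S(K,\epsilon)$ with the following property. If $p\in P$ has rank $k$ and $\mathcal{I}$ is a set of pairs $(s,\rho)$ of dyadic numbers with $\rho\leq s\leq R$, then
\[
\sum_{(s,\rho)\in\mathcal{I}}(\rho/s)^{2\delta-k}\geq S\quad\Longrightarrow\quad\mu\Big(B(z,R)\setminus\bigcup_{(s,\rho)\in\mathcal{I}}\Delta(s,\rho)\Big)\leq\epsilon R^\delta.
\]
\end{lem}

\begin{proof}
Let $E$ be the uncovered part of $L\cap B(z,R)$ and suppose that $\mu(E)>\epsilon R^\delta$. We show that the sum is $\lesssim1$, where constants in this proof may depend on $K$ and $\epsilon$. Let $C=C(K,\epsilon/2)$ be given by Lemma \ref{ubiquity}.

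Keeping only the largest $\rho$ for each $s$ changes the sum by a bounded factor. The pairs with $s>R/C$ then contribute $\lesssim1$, and we discard them. After splitting the rest into boundedly many classes, we may also assume that distinct values of $s$ have ratio greater than $C$, so that the sets $P(s,C)$ are disjoint.

Let $Q_s$ be the set of $q\in P(s,C)$ for which $B(q,Cs)$ meets $E$. These balls each have measure $\lesssim s^\delta$, and they cover $E\cap Z(s,C)$, which has measure at least $\epsilon R^\delta/2$. Hence
\[
\#Q_s\gtrsim(R/s)^\delta.
\]
Put $c=1/(4C)$. We claim that the balls $B(q,c\rho)$, with $(s,\rho)\in\mathcal{I}$ and $q\in Q_s$, are pairwise disjoint. Suppose that $B(q,c\rho)$ meets $B(q',c\rho')$, where $q\in Q_s$, $q'\in Q_{s'}$, $q\neq q'$ and $s'\leq s$. By \eqref{sep},
\[
\rho'\leq s'\leq|q-q'|\leq c(\rho+\rho'),
\]
so $s'\leq|q-q'|\leq2c\rho$. Then $B(q',Cs')\subseteq B(q,\rho)$. The first of these balls meets $E$ and the second does not, which proves the claim.

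All the balls $B(q,c\rho)$ lie in $B(z,3R)$, so \eqref{cusp} gives
\[
R^\delta\gtrsim\sum_{(s,\rho)\in\mathcal{I}}\#Q_s\cdot s^\delta(\rho/s)^{2\delta-k}\gtrsim R^\delta\sum_{(s,\rho)\in\mathcal{I}}(\rho/s)^{2\delta-k}.\qedhere
\]
\end{proof}

The last lemma of this section concerns arbitrary balls. Covering estimates of this kind go back to \cite{SU}. Part (b) says that points making a long excursion are rare in the sense of covering numbers, and this is what will let us cover every point of $L$.

\begin{lem}\label{cover}
Let $z\in L$ and $R\in(0,1]$, and write $B=B(z,R)$ and $D=D(z,R)$.
\begin{enumerate}[(a)]
\item If $R/D\leq r\leq R$, then $N_r(L\cap B)\lesssim(R/r)^{k(z,R)}$.
\item Let $r\leq s\leq R/D$, and let $X$ be the set of $y\in L\cap B$ such that $D_p(y,s)>4$ and $D_p(y,r)>4$ for one and the same $p\in P$. Then $N_r(X)\lesssim\mu(B)\,r^{-\delta}(r/s)^{\delta-\kmax/2}$.
\item If $r\leq R/D$, then $N_r(L\cap B)\lesssim\mu(B)\,r^{-\delta}$.
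\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for $p$ of rank $k$,
\begin{equation}\label{core}
N_r(L\cap B(p,u))\lesssim(u/r)^k\qquad\big(r\leq u\lesssim\sqrt{h_pr}\big).
\end{equation}
Take a maximal $r$-separated subset of $L\cap B(p,u)$. Boundedly many of its points lie in $B(p,r)$. Consider those points $y$ with $v<|y-p|\leq2v$, where $v=2^jr<u$ and $j\geq0$. The balls $B(y,r/3)$ are disjoint and, by \eqref{gmfp}, have measure $\approx r^\delta(h_pr/v^2)^{k-\delta}$. They lie in $B(p,3v)$, which has measure $\approx h_p^{k-\delta}v^{2\delta-k}$. So there are $\lesssim(v/r)^k$ such points, and summing over $j$ gives \eqref{core}.

(a) We may assume that $D=D_p(z,R)>1$ with $k(p)=k(z,R)$. If $|z-p|>2R$, then \eqref{flat} holds for all $y\in L\cap B$, and the bound follows by comparing measures in the same way. Otherwise $B\subseteq B(p,3R)$ and $h_pr\geq h_pR/D\geq R^2$, so \eqref{core} applies.

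(b) Let $y\in X$, with associated point $p$. If $|z-p|>2R$, then $D_p(y,s)\leq4D_p(z,R)s/R\leq4$. So $p\in B(z,2R)$. Also $h_p\geq s$ and $y\in B(p,\sqrt{h_pr})$, so by \eqref{core} each such $p$ contributes $\lesssim(h_p/r)^{k(p)/2}$ balls. By \eqref{count}, those with $h_p\leq R$ contribute
\[
\lesssim\sum_{j\geq0}\mu(B)(2^js)^{-\delta}(2^js/r)^{\kmax/2}\lesssim\mu(B)\,s^{-\delta}(s/r)^{\kmax/2},
\]
which is the required bound. By \eqref{sep}, only boundedly many $p\in B(z,2R)$ have $h_p>R$. For each of them $D_p(z,R)\approx h_p/R$. Writing $k=k(p)$, we get $\mu(B)\approx h_p^{k-\delta}R^{2\delta-k}$ and $s\lesssim R^2/h_p$, and so
\[
(h_p/r)^{k/2}\approx\mu(B)\,(R^2/h_p)^{-(\delta-k/2)}r^{-k/2}\lesssim\mu(B)\,s^{-\delta}(s/r)^{k/2}.
\]
This is again within the required bound.

(c) The points with $D(y,r)>4$ are covered by (b) with $s=r$. For the others $\mu(B(y,r))\approx r^\delta$, and we compare measures once more.
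\end{proof}

\subsection{Proof of Theorem \ref{content}: the lower bound}\label{seclower}

Put $F_m=2^{\delta m}f(2^{-m})$. Since $f$ is non-decreasing, $F_{m+1}\lesssim f(t)/t^\delta\lesssim F_m$ for $2^{-m-1}\leq t\leq2^{-m}$. Hence
\begin{equation}\label{discrete}
M(2^{-n})\approx\Big(\sum_{m\geq n}F_m^{-\beta}\Big)^{-1/\beta}\qquad\text{if }\delta<\kmax.
\end{equation}
In both cases of the definition of $M$, monotonicity of $f$ also gives
\begin{equation}\label{Mprops}
r^\delta M(r)\lesssim f(r)\qquad\text{and}\qquad M(r)\leq M(r/\lambda)\leq\lambda^\delta M(r)\quad(\lambda\geq1).
\end{equation}
It follows that
\begin{equation}\label{stable}
\begin{aligned}
\Phi_k(R,D)&\approx R^\delta M(R)&&\text{if }D\approx1,\\
\Phi_k(R',D')&\approx\Phi_k(R,D)&&\text{if }R'\approx R\text{ and }D'\approx D.
\end{aligned}
\end{equation}
The first line is immediate from \eqref{Mprops}. In the second line the entries involving $M$ are comparable. If $r\in[R'/D',R']$ lies outside $[R/D,R]$, then either $r>R$ and $f(r)\geq f(R)$, or $r\approx R/D$ and $(R'/r)^kf(r)\gtrsim R^\delta D^{k-\delta}M(R/D)$. So $\Phi_k(R',D')\gtrsim\Phi_k(R,D)$, and the reverse inequality holds by symmetry.

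When $M>0$, define for $t\in(0,1]$ and $A>0$ the Borel set
\[
G(t,A)=\{y\in L\mid\mu(B(y,r))\leq Af(r)/M(t)\text{ for all dyadic }r\leq t\}.
\]
If $r\leq t$, then $G(t,A)\cap B(x,Cr)$ is covered by $\lesssim_C1$ balls centred in $G(t,A)$ with dyadic radius in $(r/2,r]$. Thus
\begin{equation}\label{good}
\mu(G(t,A)\cap B(x,Cr))\lesssim_CAf(r)/M(t)\qquad(x\in\mathbb{R}^{d+1},\ r\leq t).
\end{equation}

\begin{lem}\label{goodset}
Suppose that $M>0$. For all $K$ and $\epsilon>0$ there is $A=A(K,\epsilon)$, independent of $f$, such that $\mu(B(z,R)\setminus G(t,A))\leq\epsilon R^\delta$ whenever $D(z,R)\leq K$ and $t\leq R$. In particular, $\sup_{t\leq1}\mu(L\setminus G(t,A))\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
Let $2^{-m}\leq t$ and put $\lambda_m=AF_m/M(t)$. By \eqref{Mprops}, $\lambda_m\gtrsim A$. If the condition defining $G(t,A)$ fails at $y$ for $r=2^{-m}$, then \eqref{gmf} gives $D(y,r)^{k-\delta}\gtrsim\lambda_m$, where $k=k(y,r)$. For large $A$ this forces $k>\delta$, and so $G(t,A)=L$ if $\delta\geq\kmax$. Otherwise, since $(2\delta-k)/(k-\delta)\geq\beta$ for $\delta<k\leq\kmax$, Lemma \ref{tail} shows that such points $y\in B(z,R)$ have total measure $\lesssim_K\lambda_m^{-\beta}R^\delta$. Finally, $\sum_{2^{-m}\leq t}\lambda_m^{-\beta}\lesssim A^{-\beta}$ by \eqref{discrete}.
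\end{proof}

Call a measure \emph{tame} if it is at most $T\mu$ for some finite $T$. The lower bound in Theorem \ref{content} is trivial if $M=0$. Otherwise it follows from the next lemma and the mass distribution principle.

\begin{lem}\label{frostman}
Suppose that $M>0$. Let $z\in L$, $R\in(0,1]$ and $\Phi=\Phi_{k(z,R)}(R,D(z,R))$. There is a tame probability measure $\nu$ on $L\cap B(z,R)$ with $\nu(B(x,r))\lesssim f(r)/\Phi$ for all $x\in\mathbb{R}^{d+1}$ and $r>0$.
\end{lem}

\begin{proof}
Write $B=B(z,R)$, $D=D(z,R)$, $k=k(z,R)$ and $t=R/D$. If $D=1$, let $B'=L\cap B$. If $D=D_p(z,R)>1$ with $k(p)=k$, let $B'=(L\cap B)\setminus B(p,cR)$. Here $c\in(0,1)$ is a constant so small that $\mu(B')\geq\mu(B)/2$. This is possible because, if $B(p,cR)$ meets $B$, then its measure is $\approx c^{2\delta-k}\mu(B)$ by \eqref{cusp}. In either case, using \eqref{flat} in the second, every $y\in B'$ satisfies $D(y,t)\lesssim1$ and $\mu(B(y,r))\approx(r/R)^k\mu(B)$ for $t\leq r\leq R$.

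A maximal $t$-separated subset of $B'$ therefore has $\lesssim\mu(B)t^{-\delta}$ points. Apply Lemma \ref{goodset} to the balls of radius $t$ around them. We find $A\lesssim1$ such that $G=B'\cap G(t,A)$ has $\mu(G)\geq\mu(B)/4$. Let $\nu$ be the normalised restriction of $\mu$ to $G$.

If $r\leq t$, then \eqref{good} and \eqref{gmf} give $\nu(B(x,r))\lesssim f(r)/(\mu(B)M(t))\lesssim f(r)/\Phi$. If $t\leq r\leq R$, then $\nu(B(x,r))\lesssim(r/R)^k\leq f(r)/\Phi$. If $r\geq R$, then $f(r)/\Phi\geq f(R)/\Phi\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{content}: the upper bound}\label{secupper}

A ball of radius $\lesssim r$ is a union of boundedly many sets of diameter at most $r$, so it has content $\lesssim f(r)$. Lemma \ref{cover}(a) therefore bounds $\cont(L\cap B(z,R))$ by a multiple of the first entry of $\Phi$. By \eqref{gmf} it remains to prove that
\begin{equation}\label{goal}
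\cont(L\cap B(z,R))\lesssim\mu(B(z,R))\,M\big(R/D(z,R)\big).
\end{equation}
If $\delta\geq\kmax$, this follows from Lemma \ref{cover}(c). So assume that $\delta<\kmax$.

Fix a large integer $\ell$, and for $0\leq n\leq\ell$ put
\[
M_n=\Big(\sum_{m=n}^\ell F_m^{-\beta}\Big)^{-1/\beta}>0.
\]
Let $\Theta$ be the least number such that
\[
\cont(L\cap B(y,2^{-n}))\leq\Theta\,2^{-\delta n}M_n\quad\text{whenever }0\leq n\leq\ell,\ y\in L\text{ and }D(y,2^{-n})\leq4.
\]
It is finite because only finitely many $n$ occur. We will bound $\Theta$ in terms of a small multiple of itself. Implicit constants below do not depend on $\ell$ or $f$.

\begin{lem}\label{remainder}
Let $z\in L$, $R\in(0,1]$ and $E\subseteq L\cap B(z,R)$. Suppose that $m\leq\ell$ and $2^{-m}\leq R/D(z,R)$, and let $E^+$ be the closed $2^{-m}$-neighbourhood of $E$. Then
\[
\cont(E)\lesssim M_m\big(\Theta\,\mu(E^+)+\mu(B(z,R))\big).
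\]
\end{lem}

\begin{proof}
Since $\sum_{j\geq0}\frac1{4(1+j)^2}<\frac12$, there is a least $J\in\{0,\dots,\ell-m\}$ with
\[
F_{m+J}^{-\beta}>\frac{M_m^{-\beta}}{4(1+J)^2},
\]
and by minimality $M_{m+j}^{-\beta}\geq M_m^{-\beta}/2$ for $0\leq j\leq J$.

Let $E_1$ be the set of $y\in E$ such that $D(y,2^{-m-j})\leq4$ for some $0\leq j\leq J$. The corresponding ball $B_y=B(y,2^{-m-j})$ lies in $E^+$ and satisfies $\cont(L\cap B_y)\lesssim\Theta M_m\mu(B_y)$. The Besicovitch covering theorem gives $\cont(E_1)\lesssim\Theta M_m\mu(E^+)$.

Now let $y\in E\setminus E_1$. If $D_p(y,r)>4$, then $D_p(y,r/2)>2$, so $p$ also attains $D(y,r/2)$. By induction, a single $p$ satisfies $D_p(y,2^{-m-j})>4$ for all $0\leq j\leq J$. Lemma \ref{cover}(b), with $s=2^{-m}$ and $r=2^{-m-J}$, gives
\[
\frac{\cont(E\setminus E_1)}{\mu(B(z,R))}\lesssim2^{-J(\delta-\kmax/2)}F_{m+J}\lesssim2^{-J(\delta-\kmax/2)}(1+J)^{2/\beta}M_m\lesssim M_m.\qedhere
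\]
\end{proof}

\begin{lem}\label{bootstrap}
We have $\Theta\lesssim1$.
\end{lem}

\begin{proof}
Let $\epsilon>0$, and let $T\geq4^{1/\beta}$ be a large number to be chosen in terms of $\epsilon$. Implicit constants in this proof depend on neither. Let $R=2^{-n}$ with $0\leq n\leq\ell$, suppose that $D(z,R)\leq4$, and write $B=B(z,R)$. We claim that
\begin{equation}\label{improve}
\cont(L\cap B)\lesssim(T+\epsilon\Theta)R^\delta M_n.
\end{equation}
Granting this, $\Theta\leq C_0(T+\epsilon\Theta)$ with $C_0\lesssim1$. As $\Theta$ is finite, the choice $\epsilon=1/(2C_0)$ proves the lemma.

By Lemma \ref{cover}, $N_r(L\cap B)\lesssim(R/r)^\delta$ for all $r\leq R$. So if $F_j\leq TM_n$ for some $n\leq j\leq\ell$, then a cover at the scale $2^{-j}$ gives \eqref{improve}. We may therefore assume that $F_j>TM_n$ for all these $j$, and in particular $F_j^{-\beta}<M_n^{-\beta}/4$. Let $m$ be the least integer with
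\[
\sum_{j=n}^{m-1}F_j^{-\beta}\geq\tfrac12M_n^{-\beta}.
\]
This sum is less than $\frac34M_n^{-\beta}$. Hence $n+2\leq m\leq\ell$ and $M_m\leq4^{1/\beta}M_n$.

Fix $p\in P$ of rank $k=\kmax$. For $n\leq j<m$ let $\rho_j=2^{-j}$, and let $s_j$ be the least dyadic number with
\[
(s_j/\rho_j)^{k-\delta}\geq\frac{F_j}{TM_n}.
\]
Then $s_j>\rho_j$ and
\[
\sum_{j=n}^{m-1}(\rho_j/s_j)^{2\delta-k}\gtrsim\sum_{j=n}^{m-1}\Big(\frac{TM_n}{F_j}\Big)^\beta\geq\frac{T^\beta}2.
\]
The terms with $s_j>R$ add up to at most $\sum_{j\geq n}(2^{-j}/R)^{2\delta-k}\lesssim1$. Let $\mathcal{I}$ consist of the other pairs $(s_j,\rho_j)$, and choose $T$ so large that their sum is at least the constant $S(36,\epsilon)$ of Lemma \ref{targets}. The set $L\cap B(z,2R)$ is covered by boundedly many balls $B(y,R)$ centred in it, and each has $D(y,R)\leq36$. So
\begin{equation}\label{missed}
\mu\Big(B(z,2R)\setminus\bigcup_{(s,\rho)\in\mathcal{I}}\Delta(s,\rho)\Big)\lesssim\epsilon R^\delta.
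\end{equation}

Let $\mathcal{B}$ be the family of balls $B(q,2\rho_j)$ which meet $B$, where $(s_j,\rho_j)\in\mathcal{I}$, $q\in\Gamma p$ and $h_q\geq s_j$. Since $k>\delta$, \eqref{cusp} shows that each of them satisfies
\[
\mu(B(q,2\rho_j))\gtrsim\rho_j^\delta(s_j/\rho_j)^{k-\delta}\geq\frac{f(\rho_j)}{TM_n}.
\]
Choose a disjoint subfamily whose fivefold enlargements cover $\bigcup\mathcal{B}$. Its members lie in $B(z,5R)$, so $\cont(\bigcup\mathcal{B})\lesssim TM_nR^\delta$.

It remains to cover $E=(L\cap B)\setminus\bigcup\mathcal{B}$. Since $2^{-m}<\rho_j$ for all $j<m$, the $2^{-m}$-neighbourhood $E^+$ is contained in the set appearing in \eqref{missed}. Also $2^{-m}\leq R/4\leq R/D(z,R)$. Lemma \ref{remainder} gives $\cont(E)\lesssim M_n(\epsilon\Theta+1)R^\delta$, and \eqref{improve} follows.
\end{proof}

Now let $B(z,R)$ be arbitrary, and let $m$ be the least integer with $2^{-m}\leq R/D(z,R)$. For $\ell\geq m$, Lemmas \ref{remainder} and \ref{bootstrap} give $\cont(L\cap B(z,R))\lesssim M_m\,\mu(B(z,R))$. Letting $\ell\to\infty$ and using \eqref{discrete} and \eqref{Mprops}, we obtain \eqref{goal}. This completes the proof of Theorem \ref{content}.

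\subsection{Proof of Theorem \ref{hausdorff}}\label{sechausdorff}

If the integral diverges, then $M=0$. Theorem \ref{content} gives $\cont(L)=0$, and hence $\hf(L)=0$.

If it converges, then $M(0)=\infty$. Let $\mu(E)>0$. By Lemma \ref{goodset} there is $A$ such that $\mu(E\cap G(t,A))\geq\mu(E)/2$ for every $t\leq1$. By \eqref{good}, any cover of $E$ by sets $U_i$ of diameter at most $t$ has $\sum_if(|U_i|)\gtrsim M(t)\mu(E)/A$. Letting $t\to0$ gives $\hf(E)=\infty$.

\subsection{Proof of Theorem \ref{packing}}\label{secpacking}

Put $\gamma=(2\delta-\kmin)/(\delta-\kmin)>1$. The integral converges if and only if $\sum_nF_n^\gamma$ does.

Suppose that it converges, and let $X_n(y)=2^{-\delta n}/\mu(B(y,2^{-n}))$. We have $(2\delta-k)/(\delta-k)\geq\gamma$ for $\kmin\leq k<\delta$. So \eqref{gmf} and Lemma \ref{tail} give $\mu\{X_n>\lambda\}\lesssim\lambda^{-\gamma}$ for all $\lambda>0$. Writing $\sigma_N=\sum_{n\geq N}F_n^\gamma$, we deduce that
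\[
\int\sup_{n\geq N}F_nX_n\,d\mu\lesssim\int_0^\infty\min\{1,\sigma_N\lambda^{-\gamma}\}\,d\lambda\lesssim\sigma_N^{1/\gamma}.
\]
If a ball $B$ is centred in $L$ and $2^{-n-1}<|B|\leq2^{-n}$, then $f(|B|)\leq2^{-\delta n}F_n\lesssim\int_BF_nX_n\,d\mu$, because $\mu$ is doubling. So disjoint balls $B_i$ centred in $L$, of diameter at most $2^{-N}$, satisfy $\sum_if(|B_i|)\lesssim\sigma_N^{1/\gamma}$. Thus $\pf(L)\leq\pf_0(L)=0$.

Suppose instead that it diverges. Fix $A>0$ and $p\in P$ of rank $k=\kmin$. Let $\rho_n=2^{-n}$, and let $s_n\geq\rho_n$ be the least dyadic number with $(s_n/\rho_n)^{\delta-k}\geq A/F_n$. Then
\[
\sum_n(\rho_n/s_n)^{2\delta-k}\gtrsim\sum_n\min\{1,(F_n/A)^\gamma\}=\infty,
\]
and the terms with $s_n>1$ have a finite sum. Applying Lemma \ref{targets} to the tails of the remaining series, we see that $\mu$-almost every $y$ lies in $\Delta(s_n,\rho_n)$ for infinitely many $n$. For such $n$, \eqref{gmfp} gives
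\[
\mu(B(y,\rho_n))\lesssim\rho_n^\delta(s_n/\rho_n)^{k-\delta}\leq f(\rho_n)/A.
\]
The Vitali covering theorem for $\mu$ now yields $\pf_0(E)\gtrsim A\mu(E)$ for every $E\subseteq L$, and therefore $\pf(E)\gtrsim A\mu(E)$. Since $A$ was arbitrary, the theorem follows.

\subsection{Proof of Theorem \ref{jarnik}}\label{secjarnik}

Write $k=k(p)$. If $q\in\Gamma p$, $h_q\approx2^{-n}$ and $u\approx\psi_n$ with $u\leq1$, then $D(q,u)\approx1/\theta_n$ by \eqref{gmfp}. Moreover $k(q,u)=k$ unless $D(q,u)\approx1$. So \eqref{stable} gives
\begin{equation}\label{targetcontent}
\Phi_{k(q,u)}\big(u,D(q,u)\big)\approx2^{-\delta n}c_n.
\end{equation}
By \eqref{count}, there are $\lesssim2^{\delta n}$ points $q$ with $2^{-n-1}<h_q\leq2^{-n}$. For any $N$, the corresponding balls $B(q,\psi_n)$ with $n\geq N$ cover $W_p(\psi)$. Theorem \ref{content} therefore gives $\cont(W_p(\psi))\lesssim\sum_{n\geq N}c_n$, which proves the convergence case.

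From now on $\sum_nc_n=\infty$, so that $M>0$ and every $c_n$ is positive. Let $O_N=O_N(p,\psi)$ be the union of the open balls with centre $q$ and radius $\psi(h_q)$, over $q\in\Gamma p$ with $h_q\leq2^{-N}$. These open sets decrease, and $L\cap\bigcap_NO_N\subseteq W_p(\psi)$.

We will use the known Khintchine-type statement
\begin{equation}\label{khintchine}
\sum_n\theta_n^{2\delta-k}=\infty\quad\Longrightarrow\quad\mu(O_N)=1\text{ for all }N.
\end{equation}
It also follows from Lemma \ref{targets}. Indeed, take dyadic $\rho_n\in[\psi_n/2,\psi_n)$. Almost every $y\in L\setminus P$ lies in infinitely many of the sets $\Delta(2^{-n},\rho_n)$. Since $\rho_n\to0$, infinitely many different points $q$ are involved, and so $y\in O_N$ for all $N$.

Suppose that $M(0)<\infty$. Then $c_n\leq M(0)\theta_n^{2\delta-k}$, so $\mu(W_p(\psi))=1$ by \eqref{khintchine}. By \eqref{goal} and the Besicovitch covering theorem, $\cont(L\cap V)\lesssim M(0)\mu(V)$ for every open set $V$. Hence $\mu$-null subsets of $L$ are $\hf$-null. This proves the theorem in this case, including the statement on intersections.

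It remains to treat the case $M(0)=\infty$. We repeatedly move mass onto the target balls and pass to a weak limit. The scheme follows ideas from mass transference \cite{BVmtp}, its versions for general shapes and measures \cite{KR,AD}, and the construction of large intersections from convergent measures in \cite{PR}. The inputs specific to our setting are the lemmas above.

\begin{lem}\label{transfer}
Suppose that $M(0)=\infty$. Let $\nu$ be a tame measure carried by an open set $V$, and let $\epsilon>0$. There is $r_*>0$ such that, for every $N\geq0$ and $\eta>0$, some tame measure $\nu'$ satisfies:
\begin{enumerate}[(i)]
\item the support of $\nu'$ is contained in $V\cap O_N$;
\item $\nu'(L)\geq\nu(L)-5\epsilon$;
\item $\nu'(B(x,r))\leq\nu(B(x,r+\eta))$ for all $x$ and all $r>0$;
\item $\nu'(B(x,2r))\leq f(r)$ for all $x$ and all $r\leq r_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu\leq T\mu$. By Lemmas \ref{ubiquity} and \ref{goodset}, choose $C$ and $A$ such that $\nu(L\setminus Z(s,C))\leq\epsilon$ for all $s\leq1/C$ and $\nu(L\setminus G(t,A))\leq\epsilon$ for all $t\leq1$. Since $M(0)=\infty$, \eqref{good} allows us to choose $r_*$ so that $G=G(r_*,A)$ satisfies
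\begin{equation}\label{small}
\nu(G\cap B(x,20Cr))\leq f(r)/2\qquad(x\in\mathbb{R}^{d+1},\ r\leq r_*).
\end{equation}
It suffices to find a tame measure carried by $V\cap O_N$, of mass at least $\nu(L)-4\epsilon$, which satisfies (iii) and (iv). We can then restrict it to a suitable compact set. If $\sum_n\theta_n^{2\delta-k}=\infty$, then by \eqref{khintchine} the restriction of $\nu$ to $G$ will do. So assume that this series converges.

Choose a compact set $E\subseteq G\cap V$ with $\nu(E)\geq\nu(L)-2\epsilon$, and write $s_n=2^{-n}$. Take $n_0$ so large that, for all $n\geq n_0$,
\[
(C+1)s_n<\min\{\eta,\ 2^{-N},\ \operatorname{dist}(E,\mathbb{R}^{d+1}\setminus V)\}\qquad\text{and}\qquad4C\theta_n\leq1,
\]
and so large that the set
\[
Y=\bigcup_{n\geq n_0}\ \bigcup_{q\in P(s_n,C)}B(q,3\psi_n)
\]
has $\nu(Y)\leq\epsilon$. The latter is possible because $\mu(Y)\lesssim_C\sum_{n\geq n_0}\theta_n^{2\delta-k}$ by \eqref{count} and \eqref{cusp}. Since $\sum_nc_n=\infty$, we can choose a finite set $I$ of integers $n\geq n_0$, with gaps greater than $\log_2C$, for which $\Sigma=\sum_{n\in I}c_n$ is as large as we wish. The sets $P(s_n,C)$, $n\in I$, are disjoint.

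For $n\in I$, the set $(E\cap Z(s_n,C))\setminus Y$ has $\nu$-measure at least $\nu(L)-4\epsilon$. Partition it into non-empty Borel sets $E_{n,q}\subseteq B(q,Cs_n)$, indexed by a subset $Q_n$ of $P(s_n,C)$. By Lemma \ref{frostman} and \eqref{targetcontent}, there are tame probability measures $\nu_{n,q}$ on $L\cap B(q,\psi_n/2)$ with
\[
\nu_{n,q}(B(x,2r))\lesssim_C\frac{f(r)}{s_n^\delta c_n}\qquad(x\in\mathbb{R}^{d+1},\ r>0).
\]
Here we covered $B(x,2r)$ by boundedly many balls of radius $r$. Define
\[
\nu'=\sum_{n\in I}\frac{c_n}{\Sigma}\sum_{q\in Q_n}\nu(E_{n,q})\,\nu_{n,q}.
\]
This is a finite sum, so $\nu'$ is tame, and its mass is at least $\nu(L)-4\epsilon$. Every point of $B(q,\psi_n/2)$ is within $(C+1)s_n$ of every point of $E_{n,q}$. This gives (iii) and shows that $\nu'$ is carried by $V$. It is carried by $O_N$ because $h_q\leq Cs_n<2^{-N}$ and $\psi_n/2<\psi(h_q)$.

To prove (iv), let $r\leq r_*$ and consider the pairs $(n,q)$ for which $B(q,\psi_n/2)$ meets $B(x,2r)$. If $s_n\leq8r$, then $E_{n,q}\subseteq G\cap B(x,20Cr)$. By \eqref{small}, these pairs contribute at most $f(r)/2$ in total.

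At most one pair has $s_n>8r$. Indeed, suppose that $(n,q)$ and $(n',q')$ are two such pairs, with $n\leq n'$. Then $q\neq q'$, and \eqref{sep} gives
\[
8r<\sqrt{s_ns_{n'}}\leq|q-q'|\leq4r+\psi_n.
\]
Hence $|q-q'|\leq2\psi_n$ and $Cs_{n'}\leq4C\psi_n^2/s_n=4C\theta_n\psi_n\leq\psi_n$. But then $E_{n',q'}\subseteq B(q,3\psi_n)\subseteq Y$, a contradiction. Since $\nu(E_{n,q})\lesssim_CTs_n^\delta$, a single pair contributes $\lesssim_CTf(r)/\Sigma$. This is at most $f(r)/2$ if $\Sigma$ is large enough.
\end{proof}

Let $W$ be the intersection of a countable family of sets $W_p(\psi)$ with divergent series, and let $U$ be an open set meeting $L$. We must show that $\hf(W\cap U)=\infty$. List the pairs $(p,\psi)$ in a sequence $(p^{(j)},\psi^{(j)})_{j\geq0}$ in which each occurs infinitely often. Fix a large $T$, and let $V_0=U$ and $\nu_0=T\mu|_U$.

Suppose that $\nu_j$ is tame and carried by the open set $V_j$. Apply Lemma \ref{transfer} to the $j$th pair with $\epsilon=2^{-j}/10$. Let $r_j$ be the resulting radius $r_*$, reduced if necessary so that $r_j\leq r_{j-1}/2$ when $j\geq1$. Let $\nu_{j+1}$ be the measure obtained for $N=j$ and $\eta=r_j/2$. Finally, choose an open neighbourhood $V_{j+1}$ of its support whose closure lies in $V_j\cap O_j(p^{(j)},\psi^{(j)})$.

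By (ii) and (iii), the masses of the $\nu_j$ lie between $T\mu(U)-1$ and $T$. Let $\nu$ be the weak limit of a subsequence. It has mass at least $T\mu(U)-1$ and is supported on $L\cap\bigcap_{j\geq1}\overline{V_j}\subseteq W\cap U$. If $r_{j+1}<r\leq r_j$ and $i>j$, then (iii) and (iv) give
\[
\nu_i(B(x,r))\leq\nu_{j+1}\Big(B\Big(x,\ r+\sum_{l>j}r_l/2\Big)\Big)\leq\nu_{j+1}(B(x,2r))\leq f(r).
\]
So every open ball of radius $r\leq r_0$ has $\nu$-measure at most $f(r)$. A set of diameter $r$ is covered by boundedly many such balls, and the mass distribution principle gives
\[
\hf(W\cap U)\gtrsim T\mu(U)-1
\]
with a constant independent of $T$. Letting $T\to\infty$ completes the proof.

\begin{thebibliography}{99}

\bibitem{AD} D. Allen and E. Daviaud. A survey of recent extensions and generalisations of the Mass Transference Principle. arXiv:2306.15535.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani. Measure theoretic laws for lim sup sets. \emph{Mem. Amer. Math. Soc.} 179 (2006), no. 846.

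\bibitem{BVmtp} V. Beresnevich and S. Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{BVlog} V. Beresnevich and S. Velani. Ubiquity and a general logarithm law for geodesics. arXiv:0707.1225.

\bibitem{bowditch} B. H. Bowditch. Geometrical finiteness for hyperbolic groups. \emph{J. Funct. Anal.} 113 (1993), 245--317.

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski. Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces. \emph{Mem. Amer. Math. Soc.} 254 (2018), no. 1215.

\bibitem{FS} J. M. Fraser and L. Stuart. Refined horoball counting and conformal measure for Kleinian group actions. \emph{Ann. Fenn. Math.} 48 (2023), 325--344.

\bibitem{HV} R. Hill and S. L. Velani. The Jarn\'ik--Besicovitch theorem for geometrically finite Kleinian groups. \emph{Proc. London Math. Soc.} 77 (1998), 524--550.

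\bibitem{KO} D. M. Kim and H. Oh. Global shadow estimates and Hausdorff measure criteria in higher rank. arXiv:2606.19779.

\bibitem{KR} H. Koivusalo and M. Rams. Mass transference principle: from balls to arbitrary shapes. \emph{Int. Math. Res. Not.} (2021), 6315--6330.

\bibitem{mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{PR} T. Persson and H. W. J. Reeve. A Frostman-type lemma for sets with large intersections, and an application to Diophantine approximation. \emph{Proc. Edinb. Math. Soc.} 58 (2015), 521--542.

\bibitem{simmons} D. Simmons. On interpreting Patterson--Sullivan measures of geometrically finite groups as Hausdorff and packing measures. \emph{Ergodic Theory Dynam. Systems} 36 (2016), 2675--2686. arXiv:1408.4664.

\bibitem{stratmann} B. Stratmann. Fractal dimensions for Jarn\'ik limit sets of geometrically finite Kleinian groups; the semi-classical approach. \emph{Ark. Mat.} 33 (1995), 385--403.

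\bibitem{SU} B. Stratmann and M. Urba\'nski. The box-counting dimension for geometrically finite Kleinian groups. \emph{Fund. Math.} 149 (1996), 83--93.

\bibitem{SV} B. Stratmann and S. L. Velani. The Patterson measure for geometrically finite groups with parabolic elements, new and old. \emph{Proc. London Math. Soc.} 71 (1995), 197--220.

\bibitem{sullivanbull} D. Sullivan. Discrete conformal groups and measurable dynamics. \emph{Bull. Amer. Math. Soc.} 6 (1982), 57--73.

\bibitem{sullivandisjoint} D. Sullivan. Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics. \emph{Acta Math.} 149 (1982), 215--237.

\bibitem{sullivanentropy} D. Sullivan. Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. \emph{Acta Math.} 153 (1984), 259--277.

\bibitem{tukia} P. Tukia. On the dimension of limit sets of geometrically finite M\"obius groups. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 19 (1994), 11--24.

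\end{thebibliography}

\end{document}
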